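\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\med}{\mathfrak{m}}

\begin{document}

\title{Lipschitz Bernoulli utilities without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46N10, 91B06; Secondary 03E15, 28A05}
\keywords{Bernoulli utility, Lipschitz preorders, expected multi-utility
representation, Wasserstein metric, medial limit}

\begin{abstract}
We extend the Lipschitz expected multi-utility theorem of Ok and Weaver from
separable metrics to all Borel metrics on a standard Borel space. An analytic
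preorder satisfies their Lipschitz axiom and respects compound lotteries if and
only if it is represented by Lipschitz functionals that are iterated lower limits of
expected utilities. For each nonseparable metric, representation by universally
measurable Lipschitz Bernoulli utilities holds for all such preorders exactly when a
medial limit exists, and representation by Borel utilities fails. As an application we
drop the Lipschitz axiom, and determine the separable prize spaces on which continuity and
affinity alone yield Lipschitz, continuous, Borel, or universally measurable utilities.
In particular, the expected multi-utility theorem on the real line is false for
Borel utilities and independent of ZFC for universally measurable ones.
\end{abstract}

\maketitle

\section{Introduction}

An individual who obeys the independence axiom, but cannot rank every pair of
lotteries, is usually modeled by a set $\mathcal{U}$ of Bernoulli utility functions
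on the prize space $X$:
\begin{equation}\label{MU}
p\succsim q\qquad\mbox{iff}\qquad \int_X u\dd p\geq\int_X u\dd q
\quad\mbox{for every }u\in\mathcal{U}.
\end{equation}
Dubra, Maccheroni, and Ok \cite{dmo} showed that when $X$ is a compact metric
space, every affine preorder that is closed under weak convergence has this form,
with continuous utilities. Evren \cite{evren} showed that compactness cannot be
omitted. Ok and Weaver \cite{ow} got around this obstacle by replacing continuity
with a behavioral Lipschitz axiom, stated in terms of the Wasserstein metric $W_1$.
Their main theorem says that if $X$ is separable, a preorder on the lotteries with
finite first moment is Lipschitz and affine if and only if (\ref{MU}) holds for a
family of Lipschitz functions.

There are two hypotheses here that one would like to remove. The first is
separability. It fails, for instance, for the space $\ell^\infty$ of bounded
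consumption streams with the supremum metric. The natural lotteries on this space are
laws of stochastic processes, defined on the $\sigma$-algebra generated by the
coordinates, and even the law of a sequence of coin tosses gives probability
zero to every separable set. The proof in \cite{ow} then breaks down, because finitely
supported lotteries are not dense and a separating functional need not be an integral.
The second hypothesis is the Lipschitz axiom. It is necessary for Lipschitz
utilities, but one may hope that continuity and affinity give (\ref{MU}) with
measurable ones. We determine how far each hypothesis can be removed.

Our main result, in Section 4.3, allows any Borel metric on a standard Borel space.
We assume that the graph of the preorder is analytic, and we ask that independence
hold for arbitrary compound lotteries, not only finite ones. Both conditions are
automatic in the setting of \cite{ow}, and neither can be omitted in general
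(Section 4.5). We prove that the Lipschitz axiom then characterizes the preorders
represented by Lipschitz {\it limit utilities}, which are obtained from expected
utilities by repeatedly taking lower limits of sequences. When the metric is separable
this reduces to the theorem of Ok and Weaver. For any metric, it gives (\ref{MU}) with
universally measurable Lipschitz utilities, provided that a medial limit exists.

Medial limits exist under the continuum hypothesis, but their existence is not
provable in ZFC. One would of course prefer to have (\ref{MU}) outright. In Section 4.4
we show that this is impossible. For {\it every} nonseparable metric, the
universally measurable version of the theorem is equivalent to the existence of a
medial limit, and the Borel version is false. All of our results are
theorems of ZFC, in which medial limits appear only as explicit hypotheses or conclusions.

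We give two applications. In Section 5 we return to separable spaces and replace the
Lipschitz axiom by $W_1$-continuity. Limit utilities still suffice. Continuous
utilities always suffice if and only if $X$ is compact or discrete, and Borel utilities
if and only if $X$ is compact or countable. On all the remaining spaces, including $\R$,
the sufficiency of universally measurable utilities is again equivalent to the existence
of a medial limit. In Section 6 we show that these difficulties disappear for risk
averse preferences, where the Lipschitz axiom turns out to be redundant, and for monotone
preferences over money.

Our main tool is a separation lemma whose idea is due to Mokobodzki, who used medial
limits to separate mutually singular convex sets of measures; see Talagrand's account
\cite{talagrand}. We need a version for signed measures and weighted inequalities,
in a form that does not presuppose a medial limit. Its proof uses the
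increasing-union variant of Lusin's separation argument, as in the work of Preiss
\cite{preiss73, preiss26}. Larsson, Ramdas, and Ruf \cite{lrr} characterize separation of
arbitrary sets of probability measures by passing to finitely additive measures,
and medial limits have been used in robust finance \cite{bck, nutz}.
In decision theory, Leonetti \cite{leonetti} placed the theorems of \cite{dmo} and \cite{ow}
in a general framework of dual pairs. He and McCarthy, Mikkola, and Thomas \cite{mmt}
also obtained positive and negative results governed by countability, for finitely supported
lotteries and for abstract mixture spaces, respectively.

\section{Preliminaries on Borel metrics and medial limits}

\subsection{Prize spaces}
A {\it prize space} is a nonempty standard Borel space $X$ with a metric $d$ that is a
Borel function on $X\times X$. The word ``Borel'' always refers to the given
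$\sigma$-algebra. If $d$ is separable, the Lusin-Souslin theorem shows that this is
the $\sigma$-algebra generated by the $d$-open sets, and that $X$ is a Borel subset of its
completion. Our reference for descriptive set theory is \cite{kechris}.

Fix $e\in X$ and put $w:=1+d(\cdot,e)$. Let $\Delta(X)$ be the standard Borel space of
Borel probability measures on $X$, and let $\Delta_1(X)$ be the Borel subset on which
$\int w\dd p<\infty$. For $p,q\in\Delta_1(X)$, $W_1(p,q)$ is the infimum of
$\int d\dd\gamma$ over all couplings $\gamma$ of $p$ and $q$. For a signed measure $\mu$ we write
\[
\|\mu\|:=\int_X w\dd|\mu|,
\]
and we let $M$ be the space of all $\mu$ with $\mu(X)=0$ and $\|\mu\|<\infty$. Thus
$M=\{t(p-q):t\geq0,\ p,q\in\Delta_1(X)\}$.

\begin{lemma}\label{transport}
Let $\mu\in M$, and let $\gamma$ be a finite positive measure on $X\times X$ whose
marginals satisfy $\|\gamma_1\|,\|\gamma_2\|<\infty$. Then
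$\mu+\gamma_2-\gamma_1=t(q'-p')$ for some $t\geq0$ and $p',q'\in\Delta_1(X)$ with
$tW_1(p',q')\leq\|\mu\|+\int d\dd\gamma$.
\end{lemma}

\begin{proof}
Put $\Gamma:=\gamma+\mu^-\times\delta_e+\delta_e\times\mu^+$ and let $t$ be its mass.
The case $t=0$ is trivial. Otherwise let $p'$ and $q'$ be the first and second marginals
of $\Gamma/t$, and use $\mu^+(X)=\mu^-(X)$.
\end{proof}

A function is {\it universally measurable} if it is measurable for the completion of
every Borel probability measure. Fubini's theorem for a mixture
$\bar p=\int p_z\,\pi({\rm d}z)$ extends to such functions, as one sees by enclosing the
function between two Borel functions that agree $\bar p$-almost everywhere.

When $d$ is separable we use the following standard facts
\cite[Chapter 6]{villani}. Let $C_w(X)$ be the Banach space of continuous $f$ with
$\sup|f|/w<\infty$. Then $W_1(p_j,p)\to0$ iff $p_j\to p$ weakly and
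$\int w\dd p_j\to\int w\dd p$, iff $\int f\dd p_j\to\int f\dd p$ for all $f\in C_w(X)$.
Finitely supported lotteries are $W_1$-dense, and $W_1$-closed sets are Borel.

\subsection{Medial limits}
A {\it medial limit} is a linear functional $\med$ on $\ell^\infty$, lying between
$\liminf$ and $\limsup$, whose restriction to $[0,1]^\N$ is universally measurable and satisfies
\begin{equation}\label{bary}
\int\med(t)\,\pi({\rm d}t)=\med(\bar t),\qquad\mbox{where }\bar t_i:=\int t_i\,\pi({\rm d}t),
\end{equation}
for every Borel probability measure $\pi$ on $[0,1]^\N$. Medial limits exist under the
continuum hypothesis, by a theorem of Mokobodzki \cite{meyer}, and under Martin's axiom
\cite[538S]{fremlin}. Larson \cite{larson} proved that it is consistent with ZFC that
none exist.

\begin{lemma}\label{interchange}
Let $\med$ be a medial limit and let $u_1,u_2,\ldots$ be universally measurable functions on
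$X$ with $|u_k|\leq w$. Then $u(x):=\med((u_k(x))_k)$ is universally measurable, $|u|\leq w$, and
$\int u\dd\mu=\med((\int u_k\dd\mu)_k)$ for all $\mu\in M$.
\end{lemma}

\begin{proof}
The map $T:=((1+u_k/w)/2)_k$ from $X$ to $[0,1]^\N$ is universally measurable, and hence
so is $u=w\cdot(2\med\circ T-1)$. For $p\in\Delta_1(X)$, apply (\ref{bary}) to the image
under $T$ of the probability measure $w\dd p/\|p\|$. This gives the formula for $p$, and it
follows for $\mu$ by linearity.
\end{proof}

Next we explain how a utility function can give rise to a medial limit. Let $\D:=\{0,1\}^\N$,
let $o\in\D$ be the zero sequence, and let $z_k\in\D$ be the indicator of $\{k,k+1,\ldots\}$.

\begin{lemma}\label{extract}
Let $u:\D\to\R$ be bounded and universally measurable, with $\inf_k u(z_k)>u(o)$. Suppose
$\int u\dd p\geq\int u\dd q$ whenever $p,q\in\Delta(\D)$ satisfy
$\int x_i\dd p\geq\int x_i\dd q$ for all $i$. Then a medial limit exists, and $u$ is not Borel.
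\end{lemma}

\begin{proof}
We may assume $u(o)=0$. For $t\in[0,1]^\N$ let $\beta_t$ be the product measure on $\D$ with
coordinate means $t_i$, and put $\Lambda(t):=\int u\dd\beta_t$. Then $\Lambda\geq0$ and $\Lambda=u$ on $\D$.
For any $\pi$, the measures $\int\beta_t\,\pi({\rm d}t)$ and $\beta_{\bar t}$ have the same
coordinate means, so $u$ has the same integral against both. By Fubini's theorem, $\Lambda$ is
universally measurable and satisfies (\ref{bary}). In particular it is affine, so it extends to a
positive linear functional on $\ell^\infty$.

Let $a_i$ be the value of $\Lambda$ at the $i$th unit vector. Positivity implies that
$\sum a_i<\infty$ and that $\Lambda_0(t):=\Lambda(t)-\sum a_it_i$ is positive. This functional vanishes
on finitely supported sequences, satisfies (\ref{bary}), and has
$\Lambda_0(z_1)=\lim_k u(z_k)>0$. Thus $\med:=\Lambda_0/\Lambda_0(z_1)$ is a medial limit.

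The rest is a classical argument. If $u$ were Borel, so would be $\med|_\D$. Since it is unaffected by
changing finitely many coordinates, the topological zero-one law makes it equal to a constant $c$
on a comeager set $G\subseteq\D$. For $n\geq2$, each of the $n$ maps $\{1,\ldots,n\}^\N\to\D$ given by
$s\mapsto1_{s^{-1}(j)}$ is continuous and open, so the preimages of $G$ are comeager and have a common point.
Hence $\N$ has a partition into $n$ sets whose indicators lie in $G$, and $nc=1$.
This cannot hold for both $n=2$ and $n=3$.
\end{proof}

\subsection{Nonseparable metrics}
The following fact is known (see \cite{miller}); we include the short proof.

\begin{lemma}\label{cantor}
If $d$ is not separable, there are $\epsilon\in(0,1]$ and a bounded Borel set $D\subseteq X$, Borel
isomorphic to $\D$, any two points of which are more than $2\epsilon$ apart.
\end{lemma}

\begin{proof}
By \cite[Section 6]{kst} there is a graph $G_0$ on $\D$ with two properties: every Borel set containing no
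edge of $G_0$ is meager, and every analytic graph on a Polish space either has a countable Borel coloring or
receives a continuous homomorphism from $G_0$.

Give $X$ a Polish topology that generates its $\sigma$-algebra. As $d$ is not separable, for some
$\epsilon\in(0,1]$ there is no countable cover of $X$ by sets of diameter at most $4\epsilon$. So there is a
continuous homomorphism $f$ from $G_0$ to the graph $\{d>4\epsilon\}$. The preimage of each closed ball of
radius $2\epsilon$ is then meager. By the Kuratowski-Ulam theorem the relation
$d(f(s),f(t))\leq2\epsilon$ is meager in $\D\times\D$, and by Mycielski's theorem there is a Cantor set $P$ no two
distinct points of which are so related. Take $D$ to be an uncountable intersection of $f(P)$ with a ball.
\end{proof}

\section{Preliminaries on affine preorders}

\subsection{The axioms}
Write $p\oplus_\lambda r:=(1-\lambda)p+\lambda r$. A preorder $\succsim$ on $\Delta_1(X)$ is {\it affine} if
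$p\succsim q$ is equivalent to $p\oplus_\lambda r\succsim q\oplus_\lambda r$ for all $p,q,r$ and $\lambda\in[0,1)$.
In that case
\[
C:=\{t(p-q):t\geq0\mbox{ and }p\succsim q\}\subseteq M
\]
is a convex cone, and $p\succsim q$ iff $p-q\in C$ \cite{dmo, ow}. Conversely, every convex cone in $M$ that
contains $0$ arises in this way.

Following \cite{ow}, we call $\succsim$ {\it Lipschitz} if, whenever $q\succsim p$ fails, there is a $K>0$ such that
$q\oplus_\lambda q'\succsim p\oplus_\lambda p'$ fails for all $p',q'\in\Delta_1(X)$ and all
$0\leq\lambda<K/(K+W_1(p',q'))$. For an affine preorder, the substitution $t=\lambda/(1-\lambda)$
turns this condition into
\begin{equation}\label{lip}
q-p+t(q'-p')\notin C\qquad\mbox{whenever }t\geq0\mbox{ and }tW_1(p',q')<K.
\end{equation}

We call $\succsim$ {\it Borel} or {\it analytic} if it is such a subset of $\Delta_1(X)^2$, and, for separable $d$,
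{\it $W_1$-continuous} if it is a $W_1$-closed subset. A {\it compound pair} is a Borel probability measure $\pi$ on
$\Delta_1(X)^2$ for which the mixtures $\bar p:=\int p\dd\pi$ and $\bar q:=\int q\dd\pi$ lie in $\Delta_1(X)$.

\begin{defi}
An affine preorder is {\it strongly affine} if $\bar p\succsim\bar q$ for every compound pair $\pi$ such that
$p\succsim q$ for $\pi$-almost every $(p,q)$.
\end{defi}

This is a dominance axiom of a familiar kind (cf.\ \cite{fishburn}). If one two-stage lottery is at least as good
as another however the first stage turns out, then it is at least as good beforehand. In the separable case it
costs nothing.

\begin{lemma}\label{automatic}
Suppose $d$ is separable. Every Lipschitz affine preorder is $W_1$-continuous, and every $W_1$-continuous
affine preorder is Borel and strongly affine.
\end{lemma}

\begin{proof}
Suppose $q_j\succsim p_j$, $q_j\to q$, and $p_j\to p$. With $q':=(q_j+p)/2$ and $p':=(q+p_j)/2$ we have
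$q-p+2(q'-p')=q_j-p_j\in C$ and $2W_1(p',q')\leq W_1(q_j,q)+W_1(p_j,p)\to0$. So (\ref{lip}) holds for no $K>0$,
and the Lipschitz property forces $q\succsim p$.

For the second assertion, let $\pi$ be a compound pair concentrated on $\succsim$, and let $(P_n,Q_n)$ be the average
of the first $n$ terms of an independent sample from $\pi$. Almost surely $P_n\succsim Q_n$. Apply the strong law of
large numbers to the integrals of $w$ and of a countable family of bounded continuous functions that determines weak
convergence. It shows that almost surely $P_n\to\bar p$ and $Q_n\to\bar q$ in $W_1$. Hence $\bar p\succsim\bar q$.
\end{proof}

\subsection{Bernoulli multi-utilities}
A {\it multi-utility} for $\succsim$ is a family $\mathcal{U}$ of universally measurable functions, each integrable
against every member of $\Delta_1(X)$, for which (\ref{MU}) holds. We call it Borel, continuous, or Lipschitz if all of its
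members are. Integrability forces $u/w$ to be bounded: if $|u(x_n)|\geq2^nw(x_n)$ for all $n$, then $u$ is not
integrable against the normalization of $\sum2^{-n}w(x_n)^{-1}\delta_{x_n}$. The two results we start from are these.
\medskip

\noindent{\bf The Dubra-Maccheroni-Ok theorem \cite{dmo}.}
{\it If $X$ is a compact metric space, every weakly closed affine preorder on $\Delta(X)$ admits a continuous multi-utility.}
\medskip

\noindent{\bf The Ok-Weaver theorem \cite{ow}.}
{\it If $X$ is a separable metric space, a preorder on $\Delta_1(X)$ is Lipschitz and affine if and only if it admits a
Lipschitz multi-utility.}

\section{Lipschitz utilities for arbitrary Borel metrics}

\subsection{Limit utilities}
Consider the rule on $\ell^\infty$ that ranks $p$ at least as high as $q$ when
$\liminf_i\int x_i\dd(p-q)\geq0$, a relative of Gale's catching-up criterion \cite{gale}. We will see that
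rules of this kind, suitably iterated, account for all the preorders we are interested in.

\begin{defi}
The set $\mathcal{S}$ of {\it limit utilities} is the smallest set of functions on $M$ which contains
$\mu\mapsto\int\phi\dd\mu$ for every Borel $\phi$ with $|\phi|\leq w$, and which contains the pointwise lower limit
of each sequence of its members. We call $S\in\mathcal{S}$ {\it Lipschitz} if $S(\delta_x-\delta_y)\geq-d(x,y)$ for all
$x,y\in X$. A family $\mathcal{F}\subseteq\mathcal{S}$ {\it represents} $\succsim$ if
\[
p\succsim q\qquad\mbox{iff}\qquad S(p-q)\geq0\quad\mbox{for every }S\in\mathcal{F}.
\]
\end{defi}

\begin{lemma}\label{props}
Let $S$ be a limit utility.

{\rm (a)} $S$ is positively homogeneous and superadditive, and $|S(\mu)|\leq\|\mu\|$.

{\rm (b)} The map $(p,q)\mapsto S(p-q)$ is Borel, and $S(\bar p-\bar q)\geq\int S(p-q)\dd\pi$ for every compound pair $\pi$.

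{\rm (c)} If $S$ is Lipschitz, then $S(p-q)\geq-W_1(p,q)$ for all $p,q\in\Delta_1(X)$.

{\rm (d)} If a medial limit exists, there is a universally measurable $u$ with $|u|\leq w$ and
$\int u\dd\mu\geq S(\mu)$ for all $\mu\in M$.
\end{lemma}

\begin{proof}
Properties (a), (b), and (d) hold for the integrals $\int\phi\dd\mu$, so it suffices to check that they pass to lower
limits. This is clear for (a). For (b) it is Fatou's lemma, which applies because $\|p\|+\|q\|$ is $\pi$-integrable.
For (d) it follows from Lemma \ref{interchange} and $\med\geq\liminf$. To get (c), apply (b) to the law of
$(\delta_x,\delta_y)$ under a coupling of $p$ and $q$.
\end{proof}

\begin{prop}\label{easy}
A relation that is represented by Lipschitz limit utilities, or that admits a Lipschitz multi-utility, is a
Lipschitz and strongly affine preorder.
\end{prop}

\begin{proof}
In the first case, Lemma \ref{props}(a) shows that $C=\bigcap_{S\in\mathcal{F}}\{S\geq0\}$ is a convex cone, and (b) gives
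strong affinity. If $q\succsim p$ fails, choose $S\in\mathcal{F}$ with $K:=-S(q-p)>0$. By (a) and (c),
\[
S(q-p+t(q'-p'))\leq S(q-p)-tS(p'-q')\leq-K+tW_1(p',q'),
\]
which yields (\ref{lip}). In the second case, scale each $u$ to be 1-Lipschitz. The linear functional
$S(\mu):=\int u\dd\mu$ satisfies the inequalities in (b) and (c) by Fubini's theorem, so the same argument applies.
\end{proof}

\subsection{A separation lemma}
The next result takes the place of the separating hyperplane theorem. It says that an analytic system of linear
inequalities is solved by a limit utility unless some mixture of the inequalities is plainly unsatisfiable.

\begin{lemma}\label{separation}
Let $A\subseteq\Delta_1(X)^2\times\R$ be nonempty and analytic. Suppose that
\begin{equation}\label{consistent}
\|\bar r-\bar s\|\geq\bar\theta
\end{equation}
whenever $(\bar r,\bar s,\bar\theta)$ is the mean of $(r,s,\theta)$ under a Borel probability measure that is concentrated on $A$
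and for which $\|r\|+\|s\|+|\theta|$ is essentially bounded. Then there is a limit utility $S$ with
$S(r-s)\geq\theta$ for every $(r,s,\theta)\in A$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ consist of the functions $w\cdot(1_B-1_{X\setminus B})$, where $B$ ranges over a countable algebra that generates
the Borel sets. Approximating a Hahn decomposition shows that $\|\mu\|=\sup_{\phi\in\mathcal{G}}\int\phi\dd\mu$ for all $\mu\in M$.

The quantities $\|r\|+\|s\|$ and $\int\phi\dd(r-s)$, $\phi\in\mathcal{G}$, define a Borel map into a countable power of $\R$.
Its graph over $A$ is analytic, hence a continuous image of $\N^\N$. So there is a Borel surjection
$z\mapsto(r_z,s_z,\theta_z)$ from $\N^\N$ onto $A$ for which $\theta_z$, $\|r_z\|+\|s_z\|$, and
\[
F_\phi(z):=\int_X\phi\dd(r_z-s_z)-\theta_z
\]
are continuous in $z$, for every $\phi$ in the convex hull ${\rm co}\,\mathcal{G}$. Fix $\epsilon>0$.

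We claim that for each nonempty compact $Z\subseteq\N^\N$ there is a $\phi\in{\rm co}\,\mathcal{G}$ with $F_\phi>-\epsilon$ on $Z$.
If not, the convex set $\{F_\phi|_Z:\phi\in{\rm co}\,\mathcal{G}\}$ is disjoint from the open convex subset $\{F:F>-\epsilon\}$ of $C(Z)$.
Separating them yields a probability measure $\pi$ on $Z$ with $\int F_\phi\dd\pi\leq-\epsilon$ for all $\phi\in\mathcal{G}$. The image of
$\pi$ is a measure of the kind in the hypothesis, and taking the supremum over $\phi$ gives
$\|\bar r-\bar s\|\leq\bar\theta-\epsilon$. This contradicts (\ref{consistent}) and proves the claim.

For a finite sequence $b=(b_1,\ldots,b_n)$ in $\N$, put $N_b:=\{z:z_i\leq b_i\mbox{ for }i\leq n\}$. Call $b$ {\it good} if some
$S\in\mathcal{S}$ satisfies $S(r_z-s_z)\geq\theta_z-\epsilon$ for all $z\in N_b$. The sets $N_{(b,k)}$ increase to $N_b$ as $k\to\infty$.
Therefore, if each $(b,k)$ is good, with witness $S_k$, then $b$ is good, with witness $\liminf S_k$.

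Suppose the empty sequence is not good. Then there is a $y\in\N^\N$ none of whose initial segments $y|n$ is good. Apply the claim to
the compact set $Z:=\{z:z_i\leq y_i\mbox{ for all }i\}$ to obtain $\phi$. For each $n$, since $y|n$ is not good, there is a
$z^n\in N_{y|n}$ with $F_\phi(z^n)<-\epsilon$. A diagonal argument gives a subsequence of $(z^n)$ converging to a point of $Z$, and at
that point $F_\phi\leq-\epsilon$, a contradiction.

Thus for every $\epsilon>0$ there is an $S_\epsilon\in\mathcal{S}$ with $S_\epsilon(r-s)\geq\theta-\epsilon$ throughout $A$. Take
$S:=\liminf_kS_{1/k}$.
\end{proof}

\subsection{The representation theorem}
We can now prove our main result.

\begin{theo}\label{main}
Let $X$ be a prize space, separable or not, and let $\succsim$ be an analytic preorder on $\Delta_1(X)$. The following are equivalent:

{\rm (a)} $\succsim$ is Lipschitz and strongly affine;

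{\rm (b)} $\succsim$ is represented by a family of Lipschitz limit utilities.

\noindent If $d$ is separable, or if a medial limit exists, they are also equivalent to:

{\rm (c)} $\succsim$ admits a multi-utility consisting of universally measurable 1-Lipschitz functions.
\end{theo}

\begin{proof}
By Proposition \ref{easy}, each of (b) and (c) implies (a). Assume (a). Fix $p,q$ such that $q\succsim p$ fails, and let $K$ be as in
(\ref{lip}). We apply Lemma \ref{separation} to the union $A$ of
\begin{gather*}
A_1:=\{(r,s,0):r\succsim s\},\qquad A_2:=\{(\delta_x,\delta_y,-d(x,y)):x,y\in X\},\\
A_3:=\{(p,q,K)\}.
\end{gather*}
Here $A_1$ is analytic, and $A_2$ is a Borel isomorphic copy of $X\times X$.

To verify (\ref{consistent}), split the given probability measure into a mass $\tau\geq0$ on $A_3$, a part on $A_2$, which we identify with a
measure $\gamma$ on $X\times X$, and a remainder concentrated on $A_1$. By strong affinity the remainder contributes an element $\kappa$ of $C$
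to $\bar r-\bar s$. Thus
\[
\bar r-\bar s=\kappa+\gamma_1-\gamma_2+\tau(p-q)\qquad\mbox{and}\qquad\bar\theta=\tau K-\int d\dd\gamma.
\]
If $\tau=0$ then $\bar\theta\leq0$ and we are done. Otherwise use Lemma \ref{transport} to write
$\bar r-\bar s+\gamma_2-\gamma_1=t(q'-p')$. Then $q-p+(t/\tau)(q'-p')=\kappa/\tau\in C$, so (\ref{lip}) gives
\[
\tau K\leq tW_1(p',q')\leq\|\bar r-\bar s\|+\int d\dd\gamma,
\]
which is (\ref{consistent}).

We obtain a limit utility $S=S_{p,q}$ which is nonnegative on $C$, is Lipschitz, and satisfies $S(p-q)\geq K$. By superadditivity,
$S(q-p)\leq-K$. The family of all the $S_{p,q}$ therefore represents $\succsim$, and (b) holds.

For (c) it suffices to find, for each $S=S_{p,q}$, a universally measurable $u$ with $|u|\leq w$ and $\int u\dd\mu\geq S(\mu)$ on $M$.
Indeed, such a $u$ satisfies $u(x)-u(y)\geq-d(x,y)$, has nonnegative integral against every member of $C$, and has
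$\int u\dd(p-q)\geq K$. If a medial limit exists, Lemma \ref{props}(d) provides $u$. If $d$ is separable, the Hahn-Banach theorem gives a
linear functional $\Phi\geq S$ on $M$, and $|\Phi(r-s)|\leq W_1(r,s)$ by Lemma \ref{props}(c). As finitely supported lotteries are dense,
$\Phi$ is integration against the 1-Lipschitz function $u(x):=\Phi(\delta_x-\delta_e)$.
\end{proof}

\begin{rem}
By Lemma \ref{automatic}, for separable $d$ every Lipschitz affine preorder is analytic and strongly affine. So the separable case of
Theorem \ref{main} is exactly the Ok-Weaver theorem for Borel subsets of complete separable spaces. Their theorem for any other separable
metric space reduces to this case: pass to the completion and replace $C$ by its closure in the Kantorovich-Rubinstein norm, which by
(\ref{lip}) adds no new comparisons between the original lotteries.
\end{rem}

\subsection{An impossibility theorem}
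We next show that the proviso attached to (c) is exactly what is needed, whatever the metric.

\begin{theo}\label{nogo}
If $d$ is not separable, there is a Borel, Lipschitz, strongly affine preorder on $\Delta_1(X)$ which admits no Borel multi-utility, and which
admits a multi-utility only if a medial limit exists.
\end{theo}

\begin{proof}
Take $\epsilon$ and $D$ from Lemma \ref{cantor} and identify $D$ with $\D$. Put $D_i:=\{y\in D:y_i=1\}$ and
\[
\phi_i(x):=\max(\epsilon-d(x,D_i),0).
\]
Then $\phi_i$ is 1-Lipschitz, $0\leq\phi_i\leq w$, and $\phi_i(y)=\epsilon y_i$ for $y\in D$. It is also Borel. Indeed, for $c\geq0$ the set
$\{\phi_i>c\}$ is the image of the Borel set $\{(x,y)\in X\times D_i:d(x,y)<\epsilon-c\}$ under the first projection, which is injective
there, so the Lusin-Souslin theorem applies. Define
\[
p\succsim q\qquad\mbox{iff}\qquad\liminf_i\int_X\phi_i\dd(p-q)\geq0.
\]
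This relation is Borel and is represented by a single Lipschitz limit utility, so Proposition \ref{easy} applies to it.

Let $\mathcal{U}$ be a multi-utility for $\succsim$. Since $\delta_o\succsim\delta_{z_1}$ fails, some $u\in\mathcal{U}$ has $u(z_1)>u(o)$. Since
$\delta_{z_k}$ and $\delta_{z_1}$ are indifferent, $u(z_k)=u(z_1)$ for all $k$. As $D$ is bounded, $u$ is bounded on $D$ and every lottery on $D$ belongs to
$\Delta_1(X)$. If two lotteries on $D$ satisfy $\int x_i\dd p\geq\int x_i\dd q$ for all $i$, then $p\succsim q$. So Lemma \ref{extract} applies to $u|_D$.
\end{proof}

\begin{coro}\label{exact}
Let $X$ be a prize space. Every analytic, Lipschitz, strongly affine preorder on $\Delta_1(X)$ admits a Borel Lipschitz multi-utility if and only if
$d$ is separable. Every such preorder admits a universally measurable Lipschitz multi-utility if and only if $d$ is separable or a medial limit exists.
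\end{coro}

\subsection{The remaining hypotheses}
Neither strong affinity nor analyticity can be omitted from Theorem \ref{main}. Let $X=[0,1]$ with its usual Borel sets and the discrete metric, so that
$W_1(p,q)=\frac12|p-q|(X)$.

First, rank lotteries by the total mass of their atoms. This preorder is Borel, Lipschitz, and affine. It is indifferent among all sure prizes but not
among all lotteries, so it has no multi-utility and is not strongly affine. By Proposition \ref{easy} it does not satisfy (b) either.

Second, partition $(0,1)$ into two Bernstein sets $B$ and $B'$. These contain no uncountable analytic set and are not Lebesgue measurable. Let $C$ consist of
the purely atomic $\mu\in M$ whose atoms are nonnegative on $B$, are nonpositive on $B'$, and sum to zero over $B\cup\{1\}$. This convex cone is closed in total variation,
so its preorder is Lipschitz. Let $E$ be a Borel subset of $\succsim$. The set of $x\in(0,1)$ with $p\{x\}>q\{x\}$ for some $(p,q)\in E$ is an analytic subset of $B$,
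hence countable, and likewise for the reverse inequality. So the differences $p-q$ with $(p,q)\in E$ all live on one countable set, and strong affinity follows.

Now $\delta_0\succsim\delta_1$ fails, so a multi-utility would contain a $u$ with $u(1)>u(0)$. But $\delta_x\succsim\delta_1$ for $x\in B$ and
$\delta_0\succsim\delta_x$ for $x\in B'$. Thus $B=\{x\in(0,1):u(x)\geq u(1)\}$ would be measurable, and (c) fails. So does (b). A limit utility $S$ that is nonnegative on $C$ and has
$S(\delta_0-\delta_1)<0$ would make $B$ the Borel set $\{x\in(0,1):S(\delta_x-\delta_1)\geq0\}$, since $S(\delta_x-\delta_1)\leq S(\delta_0-\delta_1)-S(\delta_0-\delta_x)<0$ for $x\in B'$.

\section{Application: Dropping the Lipschitz axiom}

\subsection{Representation of continuous preorders}
In this section $d$ is separable. The link with Section 4 is that a $W_1$-continuous affine preorder is always Lipschitz for a different, usually nonseparable, metric,
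namely the one that puts distinct points $x$ and $y$ at distance $w(x)+w(y)$. We use this in the following form.

\begin{lemma}\label{closed}
If $\succsim$ is $W_1$-continuous and affine, then $C$ is closed in $(M,\|\cdot\|)$.
\end{lemma}

\begin{proof}
Suppose $\mu_j\in C$ and $\|\mu_j-\mu\|\to0$, with $\mu\neq0$. Then $\|\mu_j^\pm-\mu^\pm\|\to0$. Hence the lotteries $\mu_j^\pm/\mu_j^+(X)$ converge in $W_1$ to
$\mu^\pm/\mu^+(X)$, and continuity gives $\mu\in C$.
\end{proof}

\begin{theo}\label{continuous}
Let $X$ be a separable prize space. A $W_1$-continuous preorder on $\Delta_1(X)$ is affine if and only if it is represented by a family of limit utilities.
If a medial limit exists, it is affine if and only if it admits a universally measurable multi-utility.
\end{theo}

\begin{proof}
Both reverse implications are clear. Let $\succsim$ be affine, so that it is Borel and strongly affine by Lemma \ref{automatic}. If $q\succsim p$ fails, the distance $K$ from
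$q-p$ to $C$ is positive by Lemma \ref{closed}. Apply Lemma \ref{separation} to $A_1\cup A_3$, in the notation of the proof of Theorem \ref{main}. Its hypothesis holds
because $\|\kappa+\tau(p-q)\|\geq\tau K$ for $\kappa\in C$ and $\tau\geq0$. We get an $S\in\mathcal{S}$ that is nonnegative on $C$ and has $S(p-q)\geq K$, hence $S(q-p)<0$.
This proves the first assertion, and Lemma \ref{props}(d) gives the second.
\end{proof}

\subsection{The spaces on which continuity suffices}
We can say exactly when ordinary Bernoulli utilities of each kind are available.

\begin{theo}\label{classification}
Let $X$ be a separable prize space. Every $W_1$-continuous affine preorder on $\Delta_1(X)$ admits

{\rm (a)} a Lipschitz multi-utility if and only if $\inf_{x\neq y}d(x,y)/(w(x)+w(y))>0$;

{\rm (b)} a continuous multi-utility if and only if $X$ is compact or discrete;

{\rm (c)} a Borel multi-utility if and only if $X$ is compact or countable;

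{\rm (d)} a universally measurable multi-utility if and only if $X$ is compact, $X$ is countable, or a medial limit exists.
\end{theo}

The negative parts of (b), (c), and (d) all come from one construction.

\begin{lemma}\label{example}
Let $X$ be separable and not compact. Let $D\subseteq X$ be identified, by a homeomorphism, with a closed subset of $\D$ that contains $o$ and every $z_k$.
Then there is a $W_1$-continuous affine preorder on $\Delta_1(X)$ such that

{\rm (i)} $p\succsim q$ whenever $p,q\in\Delta(D)$ and $\int x_i\dd p\geq\int x_i\dd q$ for all $i$;

{\rm (ii)} every multi-utility for $\succsim$ contains a $u$ with $\inf_ku(z_k)>u(o)$.
\end{lemma}

\begin{proof}
There is an infinite subset of $X$ with no accumulation point, and it meets the compact set $D$ in only finitely many points. So we can choose distinct points $a$ and $y_{n,k}$
($n,k\in\N$) outside $D$ that have no accumulation point. Let $F$ be the closed set consisting of $D$ and these points. For $\mu\in M$ put
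\[
m_{n,k}(\mu):=n\,w(y_{n,k})\,\mu\{y_{n,k}\}.
\]
Let $C$ be the convex cone of all $\mu\in M$ that are concentrated on $F$ and satisfy
\begin{gather}
m_{n,k}(\mu)\geq0\quad\mbox{for all }n,k,\label{c1}\\
\sum_n\sum_{k\leq i}n\,m_{n,k}(\mu)\leq\int_Dx_i\dd\mu\quad\mbox{for all }i,\label{c2}\\
\mu\{a\}+\sum_{n,k}m_{n,k}(\mu)\geq0.\label{c3}
\end{gather}
The corresponding affine preorder plainly satisfies (i).

To prove continuity, suppose $\mu_j=p_j-q_j\in C$, $p_j\to p$, and $q_j\to q$, and put $\mu:=p-q$. Every bounded continuous function that vanishes on $F$ has
integral zero against $\mu$, so $\mu$ is concentrated on $F$. By Tietze's theorem, $\int f\dd\mu_j\to\int f\dd\mu$ for every $f:F\to\R$ such that $f|_D$ is continuous and $f/w$ is bounded.
In particular, each of the quantities
\[
\mu_j\{a\},\qquad m_{n,k}(\mu_j),\qquad\sum_km_{n,k}(\mu_j),\qquad\int_Dx_i\dd\mu_j
\]
converges to its value at $\mu$. So $\mu$ satisfies (\ref{c1}), and it satisfies (\ref{c2}) by Fatou's lemma. Letting $i\to\infty$ in (\ref{c2}) gives
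$\sum_{n,k}n\,m_{n,k}(\mu_j)\leq|\mu_j|(D)\leq2$. Together with (\ref{c3}) this shows that, for every $N$,
\[
\mu_j\{a\}+\sum_{n\leq N}\sum_km_{n,k}(\mu_j)\geq-\frac2N.
\]
Let $j\to\infty$ and then $N\to\infty$ to obtain (\ref{c3}) for $\mu$. Thus $p\succsim q$.

For (ii), note that $\delta_o-\delta_a$ violates (\ref{c3}), so any multi-utility contains a $u$ with $u(a)>u(o)$. After a positive affine transformation, $u(o)=0$,
$u(a)=1$, and $|u|\leq Lw$ for some $L$. For all $n$ and $k$, the measure
\[
\delta_o-\delta_a+n(\delta_{z_k}-\delta_o)+\frac{\delta_{y_{n,k}}-\delta_o}{n\,w(y_{n,k})}
\]
belongs to $C$: its only nonzero coefficient is $m_{n,k}=1$, and (\ref{c2}) and (\ref{c3}) hold with equality. Integrating $u$ against it gives
$0\leq-1+nu(z_k)+L/n$. Fix $n\geq2L$. Then $u(z_k)\geq1/(2n)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We begin with sufficiency. If $X$ is compact, the Dubra-Maccheroni-Ok theorem gives a continuous multi-utility. If $X$ is countable, $M$ is a subspace of a weighted $\ell^1$ space,
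so Lemma \ref{closed} and the separating hyperplane theorem give a multi-utility whose members have $u/w$ bounded. These functions are Borel. If $X$ is discrete, then it is countable and
they are continuous. Under the condition in (a), $X$ is discrete and they are Lipschitz. The remaining case of (d) is Theorem \ref{continuous}.

Suppose the condition in (a) fails. The functional $u\mapsto(u(x)-u(y))/d(x,y)$ on $C_w(X)$ has norm $(w(x)+w(y))/d(x,y)$, so by the uniform boundedness principle some $u\in C_w(X)$ is not
Lipschitz. Ranking lotteries by $\int u\dd p$ gives a $W_1$-continuous affine preorder. Any member of a multi-utility for it annihilates each $\mu\in M$ that $u$ annihilates, and so has the form
$\alpha u+\beta$. At least one member has $\alpha\neq0$, and that member is not Lipschitz.

Suppose $X$ is neither compact nor discrete. Then it contains a convergent sequence of distinct points, which together with its limit is a copy of $\{o,z_1,z_2,\ldots\}$. Lemma \ref{example}
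gives a preorder every multi-utility for which has a member that is discontinuous at $o$. This proves (b).

Finally, suppose $X$ is neither compact nor countable. Being an uncountable Borel subset of its completion, it contains a homeomorphic copy of $\D$. Apply Lemma \ref{example} to this copy.
Any multi-utility for the resulting preorder has a member whose restriction to $\D$ satisfies the hypotheses of Lemma \ref{extract}. This proves (c) and (d).
\end{proof}

If $d$ is bounded, then $\Delta_1(X)=\Delta(X)$ and $W_1$ metrizes weak convergence. Parts (b)--(d) therefore also settle the corresponding questions in the original setting of \cite{dmo}.
Taking the metric $\min(|x-y|,1)$ on $\R$, we obtain:

\begin{coro}
Some weakly closed affine preorder on $\Delta(\R)$ admits no Borel multi-utility. The assertion that every such preorder admits a universally measurable multi-utility is equivalent to the existence of
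a medial limit, and hence is independent of ZFC.
\end{coro}

\section{Application: Risk aversion and monotonicity}

Two standard economic assumptions remove the need for both the Lipschitz axiom and medial limits. Evren \cite{evren} treats monetary lotteries under the two assumptions together, and
Delbaen, Drapeau, and Kupper \cite{ddk} treat total preorders. We take the assumptions one at a time.

\subsection{Risk averse preorders}
If $X$ is a Banach space with norm $|\cdot|$, call $\succsim$ {\it risk averse} if $\delta_{(1-\lambda)x+\lambda y}\succsim\delta_x\oplus_\lambda\delta_y$ for all $x,y\in X$ and $\lambda\in[0,1]$.

\begin{prop}
Let $X$ be a separable Banach space. A preorder on $\Delta_1(X)$ is $W_1$-continuous, affine, and risk averse if and only if it admits a multi-utility consisting of concave Lipschitz functions.
\end{prop}

\begin{proof}
The reverse implication is immediate. For the forward one, let $S$ belong to a representing family given by Theorem \ref{continuous}. Fix $x,y\in X$ and $t>1$, and put $z:=y+t(x-y)$. Risk aversion gives
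$\delta_x-\delta_y-\frac1t(\delta_z-\delta_y)\in C$, so by Lemma \ref{props}(a),
\[
S(\delta_x-\delta_y)\geq\frac1tS(\delta_z-\delta_y)\geq-\frac{w(z)+w(y)}t\geq-\frac{2w(y)}t-|x-y|.
\]
Letting $t\to\infty$ shows that $S$ is Lipschitz. By Theorem \ref{main}, $\succsim$ has a Lipschitz multi-utility, and risk aversion makes its members concave.
\end{proof}

\subsection{Monotone preorders}
On the line, monotonicity alone is enough to give Borel utilities.

\begin{prop}
Give $\R$ any metric that induces its usual topology. Let $\succsim$ be a $W_1$-continuous affine preorder on $\Delta_1(\R)$ such that $\delta_x\succsim\delta_y$ whenever $x\geq y$. Then $\succsim$ admits a
multi-utility consisting of nondecreasing functions.
\end{prop}

\begin{proof}
By Lemma \ref{closed} and the separating hyperplane theorem, it suffices to show that each bounded linear functional $\Phi$ on $M$ that is nonnegative on $C$ is integration against the nondecreasing function
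$u(x):=\Phi(\delta_x-\delta_e)$. Note that $u/w$ is bounded. Hence
\[
\Psi(\nu):=\Phi(\nu-\nu(\R)\delta_e)-\int u\dd\nu
\]
is a bounded linear functional on the signed measures with $\|\nu\|<\infty$. If a lottery $r$ is concentrated on $[a,b]$, then $\delta_b\succsim r\succsim\delta_a$ by Lemma \ref{automatic}, so
$|\Psi(r)|\leq u(b)-u(a)$.

Now fix $p\in\Delta_1(\R)$ and $\epsilon>0$. The sets $I_j:=\{j\epsilon\leq u<(j+1)\epsilon\}$, $j\in\mathbb{Z}$, are intervals that partition $\R$. Exhausting $I_j$ by compact subintervals gives
$|\Psi(p|_{I_j})|\leq\epsilon\,p(I_j)$. Since $\sum_jp|_{I_j}$ converges to $p$ in norm, $|\Psi(p)|\leq\epsilon$. Thus $\Psi=0$, as required.
\end{proof}

\end{document}
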